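\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\Rel}{\mathbin{\mathsf{R}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\co}{co}

\title[Differential games with temporal logic objectives]{Hamilton-Jacobi formulation for Differential Games with Temporal Logic Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hamilton-Jacobi characterization of reach-avoid differential games is extended to every finite horizon objective of continuous time linear temporal logic. Earlier exact results for two players cover a single reach-avoid task or particular compositions of such tasks, and they require Lipschitz dynamics. We show that, for an arbitrary formula, the value function is a component of the unique viscosity solution of a finite system of double obstacle variational inequalities. The system is posed on the original state space and has the original continuous Hamiltonian. The Lipschitz condition is replaced by uniqueness of relaxed trajectories. Counterexamples show that uniqueness of ordinary trajectories is not enough, and that the result extends neither to nested deadlines nor to an infinite horizon. As an application we solve the sequential reach-avoid game with unrelated constraints on its two legs, for which the existing decomposition is known to fail.
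\end{abstract}

\maketitle

\section{Introduction}

Many safety problems ask for the states from which a controller can complete a task, whatever a disturbance does. The Hamilton-Jacobi approach describes these states through a level set of the value of a differential game, and computes the value as a viscosity solution \cite{ES}, \cite{BI}, \cite{MBT}.

Margellos and Lygeros \cite{ML} did this for the task of reaching a target while avoiding an obstacle. Their main theorem states that, for bounded Lipschitz data, the value is the unique viscosity solution of a variational inequality with a continuous Hamiltonian; see also \cite{BFZ}. Fisac et al.\ \cite{FCTS} allowed time-varying data by using two obstacles. The most general form of this theorem that we know is due to Hirsch, Sharpless, Lee and Herbert \cite{HSLH}. It treats one target, one constraint and one terminal cost, all continuous, with locally Lipschitz dynamics.

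More complex tasks are usually written in temporal logic \cite{FP}, \cite{CTLP}, and recent work decomposes their values into reach-avoid values. This has been done for classes of formulas with one player in discrete time \cite{Sh}, \cite{So}, and for certain sequential and two-objective tasks in continuous time \cite{CLY}, \cite{HSH1}. The closest result is that of Hirsch, Sharpless and Herbert \cite{HSH2}. They prove a two-player decomposition under a monotonicity condition on the task, and show that without this condition it fails already for two consecutive reach-avoid tasks.

General costs can be treated by path-dependent Hamilton-Jacobi equations \cite{Gom}, but these are posed on a function space. One may instead attach an automaton to the game and seek one function per automaton state. The automaton usually has cycles, its transitions are free, and a trajectory may trigger infinitely many of them in finite time. The usual uniqueness theory for systems with interconnected obstacles excludes free cycles \cite{DHM}.

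In this paper we characterize the value for every formula built from Boolean connectives and the operator ``until'', with arbitrary nesting. The value is a component of the unique solution of an explicit finite system of variational inequalities (Theorem \ref{thm:main} and Corollary \ref{cor}). The main theorem of \cite{ML} is the case of an automaton with two states, and the characterizations in \cite{FCTS}, \cite{HSLH} are cases with three states. Uniqueness holds in spite of free cycles because the automaton can be chosen monotone and idempotent. The proof needs no Lipschitz condition, so it also strengthens those theorems for the reach-avoid task itself. We then ask whether the result survives with only uniqueness of ordinary trajectories, with nested deadlines, or on an infinite horizon. In each case the answer is no.

Section 2 defines the games and their objectives. Section 3 contains the characterization, a computational scheme with an error bound, and the counterexamples. Section 4 works out the sequential reach-avoid game, and Section 5 concludes. The auxiliary proofs are collected in three appendices.

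\section{Differential games and temporal logic problems}

\subsection{Differential game problem formulation}
The state $x\in\R^n$ evolves over a horizon $T>0$ according to $\dot x=f(x,t,u,v)$, with control $u\in U$ and disturbance $v\in D$. We write $X=(x,t)$ for a point of $\X=\R^n\times[0,T]$. Targets and constraints are described by functions $g_1,\dots,g_k:\X\to\R$, called predicates. Predicate $i$ holds where $g_i\le0$.

\begin{assumption}\label{as}
$U$ and $D$ are nonempty compact subsets of Euclidean spaces, $f$ and $g=(g_1,\dots,g_k)$ are continuous, and $|f|\le C_f(1+|x|)$. Relaxed trajectories are unique: for every measurable family $(\mu_s)$ of probability measures on $U\times D$, two solutions of
\[
\dot\xi(s)=\int f(\xi(s),s,u,v)\,\mu_s(du,dv)
\]
on $[t,t']\subseteq[0,T]$ that agree at $t$ agree on $[t,t']$.
\end{assumption}

This uniqueness condition goes back to Kryazhimskii's work on positional games \cite{Kry}. It follows from a local Lipschitz, one-sided Lipschitz or Osgood condition in $x$, uniform in the other variables. If $f$ is affine in $(u,v)$ and $U,D$ are convex, it says only that the inputs determine the trajectory. By Carath\'eodory's theorem on convex hulls and Filippov's selection lemma, it implies
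\begin{equation}\label{diag}
(\dot\xi,\dot\eta)\in\co\{(f(\xi,s,u,v),f(\eta,s,u,v)):u\in U,v\in D\}\text{ a.e.},\quad \xi(t)=\eta(t)\quad\Longrightarrow\quad\xi=\eta .
\end{equation}
Assumption \ref{as} is in force unless stated otherwise. The growth bound makes the trajectories from a bounded set uniformly bounded and uniformly Lipschitz.

Let $\mathcal U_{[t,s]}$ and $\mathcal V_{[t,s]}$ be the sets of measurable inputs on $[t,s]$. Let $\Gamma_{[t,s]}$ be the set of non-anticipative strategies $\gamma:\mathcal V_{[t,s]}\to\mathcal U_{[t,s]}$: if $v=\hat v$ a.e.\ on $[t,r]$, then $\gamma[v]=\gamma[\hat v]$ a.e.\ on $[t,r]$. For a cost $\Phi$ we put
\[
\val_{x,t}^{s}\Phi(\xi)=\inf_{\gamma\in\Gamma_{[t,s]}}\ \sup_{v\in\mathcal V_{[t,s]}}\Phi(\xi),
\]
where $\xi$ is the trajectory on $[t,s]$ with $\xi(t)=x$ and inputs $\gamma[v],v$. For vector costs, $\val$ acts on each component separately.

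\subsection{Temporal logic objectives}
Formulas are built from the indices $1,\dots,k$ with $\wedge$, $\vee$, $\Until$ (until) and $\Rel$ (release). Following \cite{FP}, with the sign convention of \cite{ML}, the cost of a formula on a continuous signal $y:[t,T]\to\R^k$ is defined by
\begin{gather*}
\rho_i(y,s)=y_i(s),\qquad \rho_{\theta\wedge\theta'}=\max\{\rho_\theta,\rho_{\theta'}\},\qquad \rho_{\theta\vee\theta'}=\min\{\rho_\theta,\rho_{\theta'}\},\\
\rho_{\theta\Until\theta'}(y,s)=\min_{s'\in[s,T]}\max\Big\{\rho_{\theta'}(y,s'),\max_{r\in[s,s']}\rho_\theta(y,r)\Big\},\\
\rho_{\theta\Rel\theta'}(y,s)=\max_{s'\in[s,T]}\min\Big\{\rho_{\theta'}(y,s'),\min_{r\in[s,s']}\rho_\theta(y,r)\Big\}.
\end{gather*}
These functions are continuous in $s$. The signal of a trajectory $\xi$ is always $y(s)=g(\xi(s),s)$, and the value of a formula $\varphi$ is
\[
V_\varphi(x,t)=\val_{x,t}^T\rho_\varphi(y,t).
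\]
The controller can enforce $\rho_\varphi\le0$ where $V_\varphi<0$, and cannot where $V_\varphi>0$. The zero level needs further hypotheses, for which we refer to \cite{HMFTH}.

Replacing each $g_i$ by $\tanh g_i$ replaces $V_\varphi$ by $\tanh V_\varphi$. For formulas we therefore assume $|g_i|\le1$, without loss of generality. Negation is obtained by adding the predicates $-g_i$, and ``eventually'' and ``always'' by adding the constant predicates $-1$ and $1$. The formula ``eventually always $\theta$'' evaluates $\theta$ at time $T$. Thus both problems of \cite{ML} are formulas.

\subsection{Task automata}
A \emph{letter} is a subset $a\subseteq\{1,\dots,k\}$. It represents the set of predicates that currently hold.

\begin{definition}
A task automaton is a partially ordered set $(Q,\preceq)$ with a map $\delta_a:Q\to Q$ for each letter $a$, such that
\begin{equation}\label{aut}
a\subseteq b,\ q\preceq r\ \Longrightarrow\ \delta_aq\preceq\delta_br,\qquad\qquad \delta_a\delta_a=\delta_a .
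\end{equation}
\end{definition}

A state $q$ is a remaining task, $q\preceq r$ means that $q$ is at least as hard as $r$, and $\delta_aq$ is what remains of $q$ after $a$ is observed. Harder tasks cost more, so costs lie in the complete metric space
\[
\cO=\{z:Q\to\R\text{ bounded}:\ q\preceq r\Rightarrow z_q\ge z_r\}.
\]
We use the supremum norm $\|\cdot\|$ on $\cO$, on $\R^k$ and on signals. With $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$, define for $y\in\R^k$ and $z\in\cO$
\begin{equation}\label{S}
y_a=\max_{i\in a}y_i,\qquad y^a=\min_{i\notin a}y_i,\qquad (S_yz)_q=\min_a\max\{y_a,z_{\delta_aq}\}.
\end{equation}
For a continuous signal $y$ and a partition $\Pi=\{t=t_0<\dots<t_N=s\}$, let
\[
S^\Pi_y=S_{y(t_0)}S_{y(t_1)}\cdots S_{y(t_N)},\qquad \osc_\Pi y=\max_j\max_{r\in[t_j,t_{j+1}]}\|y(r)-y(t_j)\|.
\]

\begin{lemma}\label{lem:S}
\textup{(a)} If $c\in\R$ and $a=\{i:y_i\le c\}$, then $(S_yz)_q\le c$ if and only if $z_{\delta_aq}\le c$. The same holds with $<$ in all three places. The operator $S_y$ maps $\cO$ to $\cO$, satisfies $S_yS_y=S_y$, and
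\begin{equation}\label{dual}
(S_yz)_q=\max_a\min\{y^a,z_{\delta_aq}\}.
\end{equation}

\textup{(b)} As the mesh of $\Pi$ tends to zero, $S_y^\Pi$ converges to an operator $S_{y[t,s]}$, with $S_{y[t,t]}=S_{y(t)}$. One has $S_{y[t,s]}=S_{y[t,r]}S_{y[r,s]}$ for $t\le r\le s$, and
\[
\|S_{y[t,s]}z-S_y^\Pi z\|\le\osc_\Pi y,\qquad \|S_{y[t,s]}z-S_{y'[t,s]}z'\|\le\max\{\|y-y'\|,\|z-z'\|\}.
\]

\textup{(c)} $S_{y[t,s]}$ commutes with componentwise infima and suprema of nonempty bounded families in $\cO$.
\end{lemma}

The passage to continuous signals is modelled on the construction of hysteresis operators \cite{KP}. It avoids any counting of transitions. Given a continuous terminal cost $\Theta:\R^n\to\cO$, we define the value function $V:\X\to\cO$ by
\begin{equation}\label{V}
V(x,t)=\val_{x,t}^T\,S_{y[t,T]}\Theta(\xi(T)).
\end{equation}
The next statement shows that $V_\varphi$ is a component of such a function. It is an ordered version of the classical translation of formulas into automata \cite{VW}.

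\begin{proposition}\label{prop:ltl}
For every formula $\varphi$ with $m$ subformulas there are a task automaton with at most $2^{2^m}$ states, a state $q$, and $\Theta\in\cO$ with values $\pm1$, such that $\rho_\varphi(y,t)=(S_{y[t,T]}\Theta)_q$ for all continuous $y:[t,T]\to[-1,1]^k$.
\end{proposition}

If $Q$ may be infinite, the costs obtained in this way have a description that does not refer to any logic.

\begin{proposition}\label{prop:ax}
Let $\rho$ assign a number in $[-1,1]$ to every continuous signal $y:[t,s]\to[-1,1]^k$, $t\le s$. Then $\rho(y)=(S_{y[t,s]}\Theta)_q$ for some task automaton, state $q$ and $\Theta\in\cO$ with values $\pm1$, if and only if
\begin{enumerate}
\item[(i)] $\rho(y)\le\rho(y')$ whenever $y\le y'$;
\item[(ii)] $\rho(\lambda\circ y)=\lambda(\rho(y))$ for every nondecreasing surjection $\lambda$ of $[-1,1]$ onto itself, applied to each component;
\item[(iii)] $\rho(y\circ\sigma)=\rho(y)$ for every nondecreasing surjection $\sigma$ between compact time intervals.
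\end{enumerate}
\end{proposition}

Lemma \ref{lem:S} and both propositions are proved in Appendix A.

\section{Characterization of the value function}

\subsection{Basic properties of $V$}
Fix a task automaton, finite or not, and a terminal cost $\Theta$. The principle of optimality takes the following form.

\begin{lemma}\label{lem:dpp}
For $t\le s\le T$ we have $V(x,t)=\val_{x,t}^s\,S_{y[t,s]}V(\xi(s),s)$. In particular, $V(X)=S_{g(X)}V(X)$ for all $X\in\X$.
\end{lemma}

\begin{lemma}\label{lem:cont}
$V:\X\to\cO$ is continuous.
\end{lemma}

Both lemmas are proved in Appendix B.

\subsection{Variational inequalities for $V$}
The Hamiltonian and the associated operator are
\[
H(X,p)=\max_{v\in D}\min_{u\in U}p\cdot f(X,u,v),\qquad \cH\psi(X)=\partial_t\psi(X)+H(X,\nabla_x\psi(X)).
\]
The next lemma replaces the usual Lipschitz estimate on $H$. It is a local form of the principle that a set stable for one player and a set stable for the other share a trajectory if they meet \cite{KS}, \cite{Car}. Its proof is in Appendix B.

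\begin{lemma}\label{lem:meet}
Let $\Omega\subseteq\R^n\times(0,T)$ be open and $c_1<c<c_2$. Let $W:\X\to\R$ be lower semicontinuous and $w:\X\to\R$ upper semicontinuous. Suppose that for all $X\in\Omega$ and $\psi\in C^1$,
\begin{itemize}
\item $\cH\psi(X)\le0$ if $W(X)<c$ and $W-\psi$ has a local minimum at $X$;
\item $\cH\psi(X)\ge0$ if $w(X)>c$ and $w-\psi$ has a local maximum at $X$.
\end{itemize}
Then from every point of $\Omega$ where $W\le c_1$ and $w\ge c_2$ there starts a solution of $\dot\xi\in\co f(\xi,s,U,D)$ along which both inequalities hold, up to and including the first exit time of $(\xi(s),s)$ from $\Omega$.
\end{lemma}

The lower and upper obstacles of the state $q$ are
\begin{equation}\label{AB}
A_q(y,z)=\max_{a:\ q\not\preceq\delta_aq}\min\{y^a,z_{\delta_aq}\},\qquad
B_q(y,z)=\min_{a:\ \delta_aq\not\preceq q}\max\{y_a,z_{\delta_aq}\}.
\end{equation}
Let $z\in\cO$. The terms of \eqref{S} omitted from $B_q$ are at least $z_q$, and the terms of \eqref{dual} omitted from $A_q$ are at most $z_q$. Hence $\min\{B_q,z_q\}\le(S_yz)_q\le B_q$ and $A_q\le(S_yz)_q\le\max\{A_q,z_q\}$, which gives
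\begin{equation}\label{clip}
A_q\le B_q,\qquad (S_yz)_q=\max\{A_q,\min\{B_q,z_q\}\}.
\end{equation}
Our system is
\begin{equation}\label{VI}
\max\Big\{A_q(g,V)-V_q,\ \min\big\{B_q(g,V)-V_q,\ \partial_tV_q+H(x,t,\nabla_xV_q)\big\}\Big\}=0,\qquad q\in Q.
\end{equation}
A \emph{subsolution} is a map $w:\X\to\cO$ with upper semicontinuous components such that
\[
\max\big\{A_q(g,w)-w_q,\ \min\{B_q(g,w)-w_q,\ \cH\psi\}\big\}\ge0\quad\text{at }X
\]
whenever $q\in Q$, $\psi\in C^1$ and $w_q-\psi$ has a local maximum at $X\in\R^n\times(0,T)$. A \emph{supersolution} is defined with lower semicontinuity, local minima and $\le0$. A \emph{viscosity solution} is both. Note that these maps take values in $\cO$, so their components are ordered like the tasks. No growth condition is imposed.

\begin{theorem}\label{thm:main}
Under Assumption \ref{as}, for every task automaton and every continuous $\Theta$, the value function \eqref{V} is the unique viscosity solution of \eqref{VI} with terminal condition $V(x,T)=S_{g(x,T)}\Theta(x)$. Moreover, if $w$ is a subsolution, $W$ is a supersolution and $w\le W$ at time $T$, then $w\le W$ on $\R^n\times(0,T]$.
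\end{theorem}

\begin{proof}
The terminal condition holds by definition, and $V$ is continuous by Lemma \ref{lem:cont}. Lemma \ref{lem:dpp} and \eqref{clip} give $A_q(g,V)\le V_q\le B_q(g,V)$. We need two further observations.

First, as in \cite{ES}, for $\psi\in C^1$ and $X=(x,t)$ with $t<T$,
\begin{equation}\label{cons}
\val_{x,t}^s\psi(\xi(s),s)=\psi(X)+(s-t)\cH\psi(X)+o(s-t)\qquad(s\downarrow t).
\end{equation}
Indeed, the increment of $\psi$ is $\int_t^s[\partial_t\psi(X)+\nabla_x\psi(X)\cdot f(X,u(r),v(r))]\,dr+o(s-t)$, uniformly in the inputs. A constant maximizing $v$ gives $\ge$. The strategy that applies a Borel selection of minimizers $v\mapsto u$ pointwise gives $\le$.

Second, let $\alpha_q(y)=\max\{y^a:q\not\preceq\delta_aq\}$ and $\beta_q(y)=\min\{y_a:\delta_aq\not\preceq q\}$. Then $A_q\le\alpha_q$ and $B_q\ge\beta_q$. Iterating \eqref{clip} along a partition and passing to the limit, we get
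\begin{equation}\label{short}
\min\Big\{z_q,\min_{r\in[t,s]}\beta_q(y(r))\Big\}\le(S_{y[t,s]}z)_q\le\max\Big\{z_q,\max_{r\in[t,s]}\alpha_q(y(r))\Big\}.
\end{equation}

\medskip\noindent\textbf{Part 1: $V$ is a subsolution.}
Let $V_q-\psi$ have a local maximum at $X=(x,t)$, and put $c=V_q(X)$. If $A_q=c$ at $X$ there is nothing to prove, so let $A_q<c$.

We claim that $\alpha_q(g(X))<c$. Otherwise some letter $b$ has $g^b(X)\ge c$ and $q\not\preceq\delta_bq$. The letter $a=\{i:g_i(X)<c\}$ is contained in $b$, so $q\not\preceq\delta_aq$ by \eqref{aut}. Since $V=S_gV$, Lemma \ref{lem:S}(a) gives $V_{\delta_aq}(X)\ge c$. As $g^a(X)\ge c$, we obtain $A_q\ge c$, a contradiction.

Hence there is $c'<c$ such that $\alpha_q(y(r))\le c'$ on $[t,s]$ along all trajectories from $X$, if $s$ is close to $t$. Lemma \ref{lem:dpp} and \eqref{short} give $c\le\max\{c',\val_{x,t}^sV_q(\xi(s),s)\}$, so $V_q(X)\le\val_{x,t}^sV_q(\xi(s),s)$. By the local maximum, the same inequality holds for $\psi$. Now \eqref{cons} yields $\cH\psi(X)\ge0$.

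\medskip\noindent\textbf{Part 2: $V$ is a supersolution.}
Let $V_q-\psi$ have a local minimum at $X$. We may assume that $c=V_q(X)<B_q$.

We claim that $\beta_q(g(X))>c$. Otherwise some $b$ has $g_b(X)\le c$ and $\delta_bq\not\preceq q$. The letter $a=\{i:g_i(X)\le c\}$ contains $b$, so $\delta_aq\not\preceq q$. Lemma \ref{lem:S}(a) gives $V_{\delta_aq}(X)\le c$, and so $B_q\le c$, a contradiction.

As before, Lemma \ref{lem:dpp} and \eqref{short} give $V_q(X)\ge\val_{x,t}^sV_q(\xi(s),s)$ for $s$ close to $t$. Then \eqref{cons} yields $\cH\psi(X)\le0$.

\medskip\noindent\textbf{Part 3: comparison.}
We first show that on $\R^n\times(0,T)$, for all $q$ and all letters $a$,
\begin{equation}\label{pt}
w_q\le\max\{g_a,w_{\delta_aq}\},\qquad W_q\ge\min\{g^a,W_{\delta_aq}\}.
\end{equation}
Fix $X$, and let $X_j$ maximize $w_q-j|\cdot-X|^2$ over a small closed ball about $X$. Then $X_j\to X$ and $w_q(X_j)\ge w_q(X)$. For large $j$, the subsolution property and $A_q\le B_q$ give $w_q\le B_q(g,w)$ at $X_j$. Since $B_q(g,w)$ is upper semicontinuous, this also holds at $X$. This proves the first inequality when $\delta_aq\not\preceq q$. When $\delta_aq\preceq q$, it holds because $w(X)\in\cO$. The second inequality follows in the same way from $W_q\ge A_q(g,W)$.

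Suppose now that $c_1=W_{q_0}(X_0)<w_{q_0}(X_0)=c_2$ for some $q_0$ and some $X_0\in\R^n\times(0,T)$. Call a point $X$ \emph{bad} if $W_q(X)\le c_1$ and $w_q(X)\ge c_2$ for some $q$. Put $\kappa=(c_2-c_1)/(2k+2)$. There is $\tau>0$ such that, along every solution of $\dot\xi\in\co f(\xi,s,U,D)$ from $X_0$, each $g_i$ varies by less than $\kappa$ on time intervals of length at most $\tau$.

Let such a solution be given up to a time $t<T$, and let it end at a bad point $X$ with state $q$. We extend it to another bad point. Divide $(c_1,c_2)$ into $k+1$ open intervals of length $2\kappa$. One of them contains none of the numbers $g_i(X)$, and its midpoint $c$ satisfies $|g_i(X)-c|\ge\kappa$ for all $i$. Set
\[
a=\{i:g_i(X)<c\},\qquad r=\delta_aq,\qquad \Omega=\{X'\in\R^n\times(0,T):g_a(X')<c<g^a(X')\}.
\]
Then $X\in\Omega$, and \eqref{pt} gives $W_r(X)\le c_1$ and $w_r(X)\ge c_2$. By idempotence, $\delta_ar=r$. Monotonicity now has two consequences on $\Omega$.
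\begin{itemize}
\item If $\delta_br\not\preceq r$, then $b\not\subseteq a$, so $g_b>c$. Hence $B_r(g,W)>c$.
\item If $r\not\preceq\delta_br$, then $a\not\subseteq b$, so $g^b<c$. Hence $A_r(g,w)<c$.
\end{itemize}
Thus the upper obstacle is inactive where $W_r<c$, and the lower obstacle is inactive where $w_r>c$. So $W_r$ and $w_r$ satisfy the hypotheses of Lemma \ref{lem:meet}. The lemma extends the solution up to its exit time $t'$ from $\Omega$, where it is again at a bad point. Either $t'=T$, or some $g_i$ equals $c$ at time $t'$, in which case $t'>t+\tau$.

Starting from $X_0$, finitely many extensions produce a bad point at time $T$. This contradicts $w\le W$ at time $T$, and proves the comparison statement. Two solutions with the same terminal condition therefore agree for $t>0$, and by continuity also for $t=0$.
\end{proof}

Combining Theorem \ref{thm:main} with Proposition \ref{prop:ltl} gives the result for temporal logic.

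\begin{corollary}\label{cor}
For every formula $\varphi$ with $m$ subformulas, $V_\varphi$ is a component of the unique viscosity solution of a terminal value problem \eqref{VI} with at most $2^{2^m}$ unknown functions on $\R^n\times[0,T]$.
\end{corollary}

To recover the earlier theorems, take a constraint $h$, a target $l$ and a terminal cost $\ell$, with values in $[-1,1]$. Let $Q=\{\bot\prec q\prec\top\}$, where $\bot$ and $\top$ are fixed by every $\delta_a$, and let $\Theta=(1,\ell,-1)$. Naming predicates by their functions, put $\delta_aq=\bot$ if $h\notin a$, $\delta_aq=\top$ if $h,l\in a$, and $\delta_aq=q$ otherwise. Then $V_\bot\equiv1$, $V_\top\equiv-1$, $A_q=h$ and $B_q=\max\{h,l\}$. The system reduces to
\[
\max\{h-V_q,\min\{l-V_q,\cH V_q\}\}=0,\qquad V_q=\max\{h,\min\{l,\ell\}\}\ \text{ at time }T.
\]
Up to sign conventions, this is the problem of \cite{FCTS}, \cite{HSLH}. Deleting $l$ and $\top$ gives Theorem 1 of \cite{ML}. Unbounded data reduce to this case through $\tanh$, which preserves viscosity solutions because $H$ is positively homogeneous in $p$.

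By \eqref{dual}, replacing $(g,\Theta,\preceq,\delta_a)$ with $(-g,-\Theta,\succeq,\delta_{a^c})$ changes the sign of the cost. Hence Theorem \ref{thm:main} also covers the game in which the disturbance uses the strategies, with Hamiltonian $\min_u\max_v p\cdot f$.

\subsection{Computation of $V$}
The algorithm of \cite{ML} alternates between solving an equation without obstacles and taking a maximum with $h$. By \eqref{clip}, the corresponding correction for \eqref{VI} is the operator $S_g$.

Fix $\Pi=\{t=t_0<\dots<t_N=T\}$. For continuous $\ell:\R^n\to\R$, let $E_j\ell$ be the value at time $t_j$ of the viscosity solution of $\cH Z=0$ with $Z(\cdot,t_{j+1})=\ell$. Applying $E_j$ to each component separately, define
\[
Z^N=S_{g(\cdot,T)}\Theta,\qquad Z^j=S_{g(\cdot,t_j)}E_jZ^{j+1}.
\]

\begin{theorem}\label{thm:split}
$\|Z^0(x)-V(x,t)\|\le\sup\osc_\Pi y$, where the supremum is over the trajectories from $(x,t)$. In particular, if $|f|\le M$ and each $g_i$ is $C_g$-Lipschitz, the error is at most $C_g(1+M)\max_j(t_{j+1}-t_j)$.
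\end{theorem}

\begin{proof}
Theorem \ref{thm:main} for a one-state automaton shows that $E_j$ is well defined and that $E_j\ell(x)=\val_{x,t_j}^{t_{j+1}}\ell(\xi(t_{j+1}))$. Backward induction, using Lemma \ref{lem:S}(c) and identity \eqref{tower} of Appendix B, gives $Z^0(x)=\val_{x,t}^TS_y^\Pi\Theta(\xi(T))$. The bound follows from Lemma \ref{lem:S}(b).
\end{proof}

The last bound depends neither on the horizon nor on the formula. It does not include the error made in computing $E_j$ on a grid.

\subsection{Limits of the characterization}
One would like Corollary \ref{cor} to hold whenever trajectories are unique, for formulas with time bounds, and on an infinite horizon. The next three propositions show that each extension is false. They are proved in Appendix C.

\begin{proposition}\label{prop:dyn}
\textup{(a)} There is a continuous $f$ of linear growth, with a unique trajectory for every initial point and measurable input, whose value function for a linear terminal cost is discontinuous.

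\textup{(b)} Let $f$ be continuous, autonomous and of linear growth. Its relaxed trajectories are unique if and only if the comparison statement of Theorem \ref{thm:main} holds for the following equation, which describes two copies of the system driven by the same inputs:
\[
\partial_tZ+\max_{u,v}\big[\nabla_xZ\cdot f(x,u,v)+\nabla_{x'}Z\cdot f(x',u,v)\big]=0 .
\]
\end{proposition}

Next take $f=0$, $T=2$, and predicates $h,l$ that depend only on time. The task ``whenever $h$ fails during $[0,1]$, reach $l$ within one time unit'' has, at time $0$, the value
\begin{equation}\label{dead}
\max_{s\in[0,1]}\min\Big\{h(s),\min_{r\in[s,s+1]}l(r)\Big\}.
\end{equation}

\begin{proposition}\label{prop:dead}
There is no continuous map $Z:C([1,2],\R^2)\to\R^N$, for any $N$, such that \eqref{dead} is determined by $(h,l)|_{[0,1]}$ and $Z((h,l)|_{[1,2]})$.
\end{proposition}

By Lemmas \ref{lem:S} and \ref{lem:dpp}, a finite system \eqref{VI} would provide such a map, namely its solution at time $1$. So would any finite system on the original state space that is solved backward in time and depends continuously on the data.

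\begin{proposition}\label{prop:inf}
There are a planar control system, affine in a control $u\in[0,1]$, and a bounded continuous predicate $l$, both Lipschitz in $x$ uniformly in $t\ge0$, with the following property. The value $\inf_u\liminf_{s\to\infty}l(\xi(s),s)$ of the task ``always eventually $l$'' is not a Borel function of the initial state.
\end{proposition}

This value cannot be obtained from semicontinuous solutions by countably many maxima, minima and pointwise limits.

\section{Case study: Sequential Reach-Avoid with changing constraints}

An aircraft must pass through a first target $\{l_1\le0\}$ while keeping $h_1\le0$, and from there reach a second target $\{l_2\le0\}$ while keeping $h_2\le0$. The predicates may depend on time, so the targets can be Target Windows in the sense of \cite{ML}. The objective is
\[
\varphi=h_1\Until\big(l_1\wedge(h_2\Until l_2)\big).
\]
If $h_2\le h_1$, its value is obtained by solving two reach-avoid problems in turn \cite[Corollary 1]{HSH2}. In general that procedure gives a wrong answer \cite[Counter-Example 1]{HSH2}.

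\subsection{Task automaton}
We normalize all predicates to $[-1,1]$. Five states of the automaton of Proposition \ref{prop:ltl} are needed. They are failure $\bot$, the whole task $q_1$, the second leg $q_2$, their disjunction $q_{12}=q_1\vee q_2$, and success $\top$. They are ordered by $\bot\prec q_1,q_2\prec q_{12}\prec\top$. Writing $[h]$ for $\top$ if $h\in a$ and for $\bot$ otherwise, the transitions are
\[
\delta_aq_2=[h_2]\wedge([l_2]\vee q_2),\qquad \delta_aq_1=[h_1]\wedge(([l_1]\wedge\delta_aq_2)\vee q_1),\qquad \delta_aq_{12}=\delta_aq_2\vee([h_1]\wedge q_1).
\]
The terminal cost is $-1$ at $\top$ and $1$ at the other states.

\subsection{Variational inequalities}
We have $V_\bot\equiv1$ and $V_\top\equiv-1$. For the other three components, \eqref{AB} gives
\begin{align*}
A_2&=h_2, & B_2&=\max\{h_2,l_2\},\\
A_1&=h_1, & B_1&=\max\{h_1,l_1,h_2,\min\{l_2,V_{12}\}\},\\
A_{12}&=\max\{\min\{h_2,V_1\},\min\{h_1,l_2,V_2\},\min\{h_1,h_2\}\}, & B_{12}&=\max\{h_2,l_2\}.
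\end{align*}
At time $T$, $V_2=V_{12}=\max\{h_2,l_2\}$ and $V_1=\max\{h_1,l_1,h_2,l_2\}$. By Theorem \ref{thm:main}, these three inequalities have exactly one continuous solution with $-1\le V_{12}\le V_1,V_2\le1$, and $V_\varphi=V_1$. No relation between $h_1$ and $h_2$ is needed.

The system also shows what the two-stage procedure misses. After visiting the first target the controller is in state $q_{12}$, not $q_2$. If the disturbance then forces a violation of $h_2$, the task returns to $q_1$, and a later visit to the first target may still succeed. The cycle $q_1\to q_{12}\to q_1$ makes each of $V_1$ and $V_{12}$ part of an obstacle for the other.

\section{Concluding Remarks}

Every finite horizon temporal logic game without time bounds on its operators is solved by a finite system of variational inequalities of reach-avoid type. The objective affects the number of unknowns and their obstacles, while the dimension and the Hamiltonian stay the same. For dynamics affine in inputs from convex sets, the only requirement beyond continuity and linear growth is uniqueness of trajectories.

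The general bound on the number of unknowns is doubly exponential, although only the states reachable from the initial task are needed. We have not treated dynamics that are only measurable in time, or predicates that depend on the inputs. Proposition \ref{prop:dead} leaves open which nested deadlines can be handled by adding finitely many clocks to the state.

\appendix

\section{}

\subsection{Proof of Lemma \ref{lem:S}}
(a) By \eqref{S}, $(S_yz)_q\le c$ if and only if $z_{\delta_bq}\le c$ for some $b\subseteq a$. The right side of \eqref{dual} is at most $c$ if and only if $z_{\delta_bq}\le c$ for all $b\supseteq a$. Since $z_{\delta_bq}$ is nonincreasing in $b$, both conditions are equivalent to $z_{\delta_aq}\le c$. This proves the first claim and \eqref{dual}. The strict version has the same proof. Monotonicity of the maps $\delta_b$ gives $S_yz\in\cO$. The first claim and $\delta_a\delta_a=\delta_a$ give $S_yS_y=S_y$.

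(b) By \eqref{S}, $\|S_yz-S_{y'}z'\|\le\max\{\|y-y'\|,\|z-z'\|\}$. By induction, the same bound holds for products of any length, with the maximum taken over all factors.

Let $\Pi'$ refine $\Pi$. In $S_y^{\Pi'}$ replace each sample $y(r)$ by $y(t_j)$, where $t_j$ is the last point of $\Pi$ with $t_j\le r$. By idempotence the result is $S_y^\Pi$. Hence $\|S_y^{\Pi'}z-S_y^\Pi z\|\le\osc_\Pi y$ for all $z$. Passing through common refinements gives convergence, uniformly in $z$, and both estimates follow. The product rule follows by joining partitions of $[t,r]$ and $[r,s]$, since the repeated factor $S_{y(r)}$ is idempotent.

(c) $S_y$ commutes with infima by \eqref{S} and with suprema by \eqref{dual}. Both properties pass to products and to uniform limits. \qed

\subsection{Proof of Proposition \ref{prop:ltl}}
An \emph{assignment} $\nu$ gives a value in $\{0,1\}$ to each subformula of $\varphi$. For a letter $a$, define $\nu'=P_a\nu$ recursively. Let $\nu'(i)=1$ if and only if $i\in a$, let $\nu'$ respect $\wedge$ and $\vee$, and put
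\[
\nu'(\theta\Until\theta')=\nu'(\theta)\wedge\big(\nu'(\theta')\vee\nu(\theta\Until\theta')\big),\qquad
\nu'(\theta\Rel\theta')=\nu'(\theta)\vee\big(\nu'(\theta')\wedge\nu(\theta\Rel\theta')\big).
\]
Then $P_a\nu$ is nondecreasing in $a$ and in $\nu$. Boolean maps of the form $e\mapsto e_1\wedge(e_2\vee e)$ and $e\mapsto e_1\vee(e_2\wedge e)$ are idempotent, so induction on subformulas gives $P_aP_a=P_a$.

Let $Q$ consist of the upward closed sets of assignments, ordered by inclusion, and let $\delta_aq=P_a^{-1}(q)$. Then \eqref{aut} holds and $|Q|\le2^{2^m}$. Let $\nu_*$ equal $1$ exactly on the subformulas of the form $\theta\Rel\theta'$. Put $\Theta_r=-1$ if $\nu_*\in r$ and $\Theta_r=1$ otherwise, and take $q=\{\nu:\nu(\varphi)=1\}$.

For a partition $\Pi$ of $[t,T]$, define $\rho^\Pi_\theta$ like $\rho_\theta$, with all times restricted to $\Pi$. Fix $c\in[-1,1)$ and let $a_j=\{i:y_i(t_j)\le c\}$. Backward induction on $j$, with an inner induction on $\theta$, shows that
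\[
\rho^\Pi_\theta(y,t_j)\le c\iff(P_{a_j}\cdots P_{a_N}\nu_*)(\theta)=1 .
\]
By Lemma \ref{lem:S}(a), $(S_y^\Pi\Theta)_q\le c$ if and only if $\nu_*\in\delta_{a_N}\cdots\delta_{a_0}q$, that is, $(P_{a_0}\cdots P_{a_N}\nu_*)(\varphi)=1$. The numbers $(S^\Pi_y\Theta)_q$ and $\rho_\varphi^\Pi(y,t)$ both lie in $[-1,1]$, so they are equal.

Each $\rho_\theta(y,\cdot)$ is uniformly continuous. By induction on $\theta$, $\max_j|\rho_\theta^\Pi(y,t_j)-\rho_\theta(y,t_j)|$ therefore tends to zero with the mesh. Lemma \ref{lem:S}(b) completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:ax}}
\textbf{Part 1.} Suppose that $\rho$ comes from an automaton. The maps $\lambda$ and $\sigma$ are necessarily continuous. The sampled cost $(S_y^\Pi\Theta)_q$ is built from samples and the constants $\pm1$ by minima and maxima, which gives (i) and (ii) in the limit. The image under $\sigma$ of a fine partition is a fine partition with repetitions, so idempotence gives (iii).

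\textbf{Part 2.} Assume (i)--(iii). Encode a letter $a$ by the vector with entries $-1$ on $a$ and $1$ elsewhere. For a nonempty word $\omega$, let $y_\omega$ be the piecewise linear signal through the codes of its letters. Let $L$ be the set of nonempty words with $\rho(y_\omega)\le0$.

We use the Myhill--Nerode automaton of $L$. Its states are the sets $\{\omega':\omega\omega'\in L\}$, where $\omega$ is any word, possibly empty. Order them by inclusion and put $\delta_aK=\{\omega':a\omega'\in K\}$. Monotonicity follows from (i) and idempotence from (iii). Let $\Theta_K=-1$ if $K$ contains the empty word, let $\Theta_K=1$ otherwise, and take $q=L$.

Fix a signal $y$. By (iii) we may assume $t<s$. Take $c\in(-1,1)$, a small $\epsilon>0$, and $\Pi$ with $\osc_\Pi y<\epsilon$. Let $\omega$ have the letters $a_j=\{i:y_i(t_j)\le c\}$. By Lemma \ref{lem:S}(a), $(S_y^\Pi\Theta)_q\le c$ if and only if $\omega\in L$.

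Let $\lambda_+$ rise from $-1$ to $1$ on $[c+\epsilon,c+2\epsilon]$, and let $\lambda_-$ do so on $[c-2\epsilon,c-\epsilon]$. Place the nodes of $y_\omega$ at the points of $\Pi$. If $y_i\le c$ at one end of a cell, then $\lambda_+\circ y_i=-1$ on that cell; otherwise $(y_\omega)_i=1$ on it. This and the symmetric observation give $\lambda_+\circ y\le y_\omega\le\lambda_-\circ y$. Hence
\[
\lambda_+(\rho(y))\le\rho(y_\omega)\le\lambda_-(\rho(y)).
\]
So $\omega\in L$ if $\rho(y)\le c-2\epsilon$, and $\omega\notin L$ if $\rho(y)\ge c+2\epsilon$. In the limit, $(S_{y[t,s]}\Theta)_q\le c$ if $\rho(y)<c$, and $(S_{y[t,s]}\Theta)_q\ge c$ if $\rho(y)>c$. Since $c$ is arbitrary, the two costs agree. \qed

\section{}

\subsection{Proof of Lemma \ref{lem:dpp}}
Write $\oplus$ for concatenation at time $s$. For every bounded cost $\Phi$,
\begin{equation}\label{tower}
\val_{x,t}^T\Phi(\xi)=\val_{x,t}^s\Psi(\xi_1),\qquad\text{where}\quad\Psi(\xi_1)=\val_{\xi_1(s),s}^T\Phi(\xi_1\oplus\xi_2).
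\end{equation}
This is the argument of \cite{ES}. For $\le$, play an $\epsilon$-optimal strategy for $\Psi$ on $[t,s]$, and then a strategy that is $\epsilon$-optimal in the definition of $\Psi(\xi_1)$. The combination is non-anticipative and loses at most $2\epsilon$.

For $\ge$, take $\gamma\in\Gamma_{[t,T]}$. The restriction of $\gamma[v_1\oplus v_2]$ to $[t,s]$ does not depend on $v_2$, up to null sets, and defines a strategy in $\Gamma_{[t,s]}$. For fixed $v_1$, the restriction to $[s,T]$ defines a strategy in $\Gamma_{[s,T]}$. Hence $\sup_v\Phi(\xi)\ge\sup_{v_1}\Psi(\xi_1)\ge\val_{x,t}^s\Psi(\xi_1)$.

Apply \eqref{tower} to each component of $\Phi=S_{y[t,s]}S_{y[s,T]}\Theta(\xi(T))$. The first operator depends only on $\xi_1$. By Lemma \ref{lem:S}(c) it commutes with the infimum and supremum that define $\Psi$. Thus $\Psi(\xi_1)=S_{y[t,s]}V(\xi_1(s),s)$. The last claim of the lemma is the case $s=t$. \qed

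\subsection{Proof of Lemma \ref{lem:cont}}
A strategy on $[t,T]$ extends to $[0,T]$ by a constant control. A strategy on $[0,T]$ restricts to $[t,T]$ once $v$ is fixed on $[0,t)$. So we may use $\Gamma_{[0,T]}$ and $\mathcal V_{[0,T]}$ in \eqref{V} for all initial times. Extend each trajectory and its signal to $[0,t]$ by their initial values. By idempotence this does not change the cost.

Let $X_j\to X=(x,t)$. Choose arbitrary inputs $(u_j,v_j)$, and let $\xi_j$ and $\eta_j$ be the trajectories that they generate from $X_j$ and $X$. By the Arzel\`a--Ascoli theorem, every subsequence of $(\xi_j,\eta_j)$ has a uniformly convergent subsequence. Its limit equals $(x,x)$ on $[0,t]$. On $[t,T]$ it solves the inclusion in \eqref{diag}, because the right side is continuous with compact convex values \cite[Chapter 4, Section 1]{CLSW}. By \eqref{diag} its two components agree.

Thus trajectories from $X_j$ and $X$ with the same inputs become close, uniformly in the inputs. Since $g$ and $\Theta$ are uniformly continuous on compact sets, Lemma \ref{lem:S}(b) shows that the same holds for the costs. Therefore $V(X_j)\to V(X)$. \qed

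\subsection{Proof of Lemma \ref{lem:meet}}
A vector $\zeta$ is a \emph{proximal normal} to a closed set $K$ at $\bar X\in K$ if, for some $C\ge0$, $\zeta\cdot(X-\bar X)\le C|X-\bar X|^2$ for all $X\in K$.

We use the weak invariance theorem \cite[Chapter 4, Theorem 2.4]{CLSW}. Let $F$ be an upper semicontinuous set-valued map on a Euclidean space, with nonempty compact convex values and linear growth. Suppose that $\min_{e\in F(X)}\zeta\cdot e\le0$ for every $X\in K$ and every proximal normal $\zeta$ at $X$. Then from every point of $K$ there starts a solution of $\dot X\in F(X)$ that remains in $K$ for all later times.

Put $\bar f=(f,1)$, $K_1=\{W\le c_1\}$ and $K_2=\{w\ge c_2\}$. Both sets are closed.

\textbf{Part 1.} We show that proximal normals $\zeta_i$ to $K_i$ at points $X_i\in K_i\cap\Omega$ satisfy
\begin{equation}\label{normal}
\max_v\min_u\zeta_1\cdot\bar f(X_1,u,v)\le0,\qquad \min_v\max_u\zeta_2\cdot\bar f(X_2,u,v)\le0 .
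\end{equation}
The function $\psi(X)=\zeta_1\cdot(X-X_1)-(C+1)|X-X_1|^2$ is negative on $K_1\setminus\{X_1\}$. Let $\lambda_j(r)=e^{j(r-c_1)}/j$. Let $Y_j$ minimize $\lambda_j\circ W-\psi$ over a closed ball in $\Omega$ centred at $X_1$, with minimum $m_j$. Comparing with $X_1$ gives $m_j\le1/j$, so
\[
0<\lambda_j(W(Y_j))\le\psi(Y_j)+1/j .
\]
The right side is bounded, and therefore $\limsup_jW(Y_j)\le c_1$. Every cluster point of $(Y_j)$ thus lies in $K_1$ and has $\psi\ge0$. Hence $Y_j\to X_1$.

For large $j$ we have $W(Y_j)<c$, and $W-\lambda_j^{-1}(\psi+m_j)$ has a local minimum at $Y_j$. Positive homogeneity of $H$ gives $\cH\psi(Y_j)\le0$, and the first inequality follows in the limit. The same argument for $-w$, at the level $-c_2$ and with $\psi$ built from $\zeta_2$, gives $\cH(-\psi)(X_2)\ge0$. This is the second inequality.

\textbf{Part 2.} Extend $f$ constantly in time outside $[0,T]$. On $\Omega\times\Omega$ let
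\[
F(X_1,X_2)=\co\{(\bar f(X_1,u,v),\bar f(X_2,u,v)):u\in U,v\in D\}.
\]
Elsewhere let $F$ be the convex hull of this set and $0$. Since $\Omega$ is open, $F$ is upper semicontinuous.

A proximal normal to $K_1\times K_2$ is a pair $(\zeta_1,\zeta_2)$ of proximal normals. At a point of $\Omega\times\Omega$, choose $v$ attaining the minimum in the second inequality of \eqref{normal}. For this $v$, choose $u$ from the first inequality. Then $\zeta_1\cdot\bar f(X_1,u,v)+\zeta_2\cdot\bar f(X_2,u,v)\le0$. At all other points the velocity $0$ is available. So the weak invariance theorem applies to $K_1\times K_2$.

Start the resulting solution at $(X,X)$, where $X$ is the given point. Until it leaves $\Omega\times\Omega$, its two time components agree and increase at unit rate, and its two space components agree by \eqref{diag}. The common trajectory lies in $K_1\cap K_2$ up to and including the exit time. \qed

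\section{}

\subsection{Proof of Proposition \ref{prop:dyn}}
(a) We use a variant of Pli\'s's example \cite{Plis}. There is no disturbance, the cost is $x_2(T)$, and
\[
\dot x_1=u\in\{-1,1\},\qquad \dot x_2=\sqrt{|x_1|+\max\{x_2,0\}} .
\]
For any input, $x_1\ne0$ almost everywhere, because $\dot x_1=0$ almost everywhere on $\{x_1=0\}$. So $x_2$ is strictly increasing. While $x_2\le0$ it is determined by $x_1$. Once $x_2>0$, the function $r=\sqrt{x_2}$ solves $\dot r=\frac12\sqrt{1+|x_1|/r^2}$. The right side is nonincreasing in $r$, so the distance between two solutions cannot grow. Trajectories are therefore unique.

From $(0,0)$ at time $0$ we have $\dot r\ge\frac12$, so the value is at least $T^2/4$. From $(0,-\epsilon)$, rapid switching keeps $|x_1|\le(\epsilon/T)^2$ and hence $x_2\le0$. The value there is at most $0$, for every $\epsilon>0$.

(b) If relaxed trajectories are unique, the same holds for the two copies. Theorem \ref{thm:main} then applies, with a one-state automaton and with both inputs given to the disturbance.

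Otherwise, after shortening and shifting the time interval, there are two trajectories $\xi,\eta$ on some $[t_0,T]$, $t_0>0$, with the same relaxed input, such that $\xi(t_0)=\eta(t_0)$ and $\xi(T)\ne\eta(T)$. Let $W=0$ on $\{x=x'\}$ and $W=1$ elsewhere. Let $w$ be the indicator function of the graph of $(\xi,\eta)$. Away from the diagonal and the graph, respectively, these functions are locally constant.

If $W-\psi$ has a local minimum at a point of the diagonal, then $\partial_t\psi=0$ and $\nabla_x\psi+\nabla_{x'}\psi=0$ there. So $W$ is a supersolution. If $w-\psi$ has a local maximum at a point of the graph, then $\psi$ restricted to the graph has a local minimum there. Forward difference quotients show that $w$ is a subsolution. Finally, $w\le W$ at time $T$, while $w>W$ at the initial point of the graph. \qed

\subsection{Proof of Proposition \ref{prop:dead}}
Let $\mathcal L$ be the set of continuous nonincreasing $l:[0,2]\to[-1,1]$ that equal $1$ on $[0,1]$. For $l\in\mathcal L$, the value \eqref{dead} is $\max_{s\in[0,1]}\min\{h(s),l(s+1)\}$.

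Fix $s_0\in(0,1)$. Let $h$ take values in $[-1,1]$, with $h(s_0)=1$ and $h=-1$ outside $(s_0-\epsilon,s_0+\epsilon)\subset(0,1)$. The value then lies between $l(s_0+1)$ and $l(s_0+1-\epsilon)$. All these functions $h$ agree on $[1,2]$, and all $l\in\mathcal L$ agree on $[0,1]$. Letting $\epsilon\to0$, we see that $Z((-1,l)|_{[1,2]})$ determines $l(s_0+1)$ for every $s_0$.

So $Z$ yields a continuous injection of $\mathcal L$ into $\R^N$. But $\mathcal L$ contains a simplex of dimension $N+1$. This contradicts invariance of domain. \qed

\subsection{Proof of Proposition \ref{prop:inf}}
The mechanism is familiar from dynamic programming on Borel spaces \cite{BS}. There is a $G_\delta$ set $G\subseteq[0,1]^2$ whose projection $P$ on the first axis is not Borel \cite[Section 14]{Kec}. Write $G=\bigcap_mO_m$ with decreasing bounded open sets $O_m\subset\R^2$, and let $d_m$ be the distance to the complement of $O_m$.

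Take a Lipschitz $\chi:\R\to[0,1]$ that equals $1$ on $[1,2]$ and vanishes outside $[\frac12,4]$. Enumerate the functions $\chi(2^jd_m)$, indexed by $j\in\mathbb Z$ and $m\ge1$, as $\chi_1,\chi_2,\dots$. At a point of $G$ infinitely many of them equal $1$. At any other point only finitely many are nonzero.

Choose times $t_i\ge2+\operatorname{Lip}(\chi_i)$ with $t_{i+1}\ge t_i+2$. Writing $r^+=\max\{r,0\}$, define
\[
\dot x=\frac{x}{1+t}+\big(0,\,2(1-t^2)^+u\big),\qquad l(x,t)=1-2\sum_i(1-|t-t_i|)^+\,\chi_i\Big(\frac{x}{1+t}\Big).
\]
At most one term of the sum is nonzero at any time. So $|l|\le1$, and $l$ is continuous and $2$-Lipschitz in $x$.

The variable $\eta=x/(1+t)$ satisfies $\dot\eta=(0,2(1-t)^+u)$. From $x=(p,0)$ at time $0$, it equals $(p,r)$ for all $t\ge1$, and the control can select any $r\in[0,1]$. The cost is $-1$ if $(p,r)\in G$ and $1$ otherwise. Hence the value at $(p,0)$ is $-1$ exactly when $p\in P$, and it is not Borel. \qed

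\end{document}
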